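# Power bounds that cannot be lowered: polynomially bounded operators, quasisimilarity, and Peller's norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Le Merdy proved that the power bound of a Hilbert space operator cannot always be brought close to 1 by a similarity. We show that this persists for polynomially bounded operators, with optimal constants. For every $c>1$ there is an operator with polynomial bound $c$ such that every similar operator has power bound at least $c$. We also extend the Kalton–Le Merdy obstruction from similarity to quasisimilarity. Finally, we show that Peller's functional calculus norms are pairwise inequivalent, and we prove Pisier's conjecture that $M_d(\mathbb N)\ne M_{d+1}(\mathbb N)$ for all $d$.

## 1. Known results and new results

Operators act on complex Hilbert spaces, and $\|p\|_\infty$ is the supremum norm on the unit disc. Put
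$$\operatorname{pw}(T)=\sup_{n\ge0}\|T^n\|,\qquad \beta(T)=\inf\{\operatorname{pw}(S): S\text{ similar to }T\}.$$
For $c\ge1$, Peller [Pe] introduced the following norms on scalar polynomials:
$$|||p|||_c=\sup\{\|p(T)\|:\operatorname{pw}(T)\le c\}.$$

The best previous results known to me are these.

* Kalton and Le Merdy [KL] computed $\beta(T)$ for fast monotone multipliers on weighted Hardy spaces. They showed that every value $c>1$ occurs, answering a question of Peller. They also proved that their operators are polynomially bounded only when they are similar to contractions.
* Pisier [P1] constructed polynomially bounded operators that are not similar to contractions. These are $2\times2$ triangular operator matrices with contractive diagonal, so rescaling the corner gives $\beta(T)=1$.
* Müller and Tomilov [MT] constructed a power-bounded operator that is not quasisimilar to a contraction.
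* Pisier [P2] records as open "Peller's basic question" whether the norms $|||\cdot|||_c$, $c>1$, are equivalent. He conjectured that the multiplier spaces $M_d(\mathbb N)$, defined in Section 5, are all distinct. He proved $M_2(\mathbb N)\ne M_3(\mathbb N)$, and noted that [KL] gives the operator-valued analogue of the conjecture.

Our main theorem strengthens both the Kalton–Le Merdy counterexample and Pisier's.

**Theorem A.** *Let $c>1$ and let $r\ge1$ be an integer. There is an orthogonal sum $T$ of nilpotent matrices such that*

1. *$\|p(T)\|\le c\|p\|_\infty$ for every polynomial $p$ with $r\times r$ matrix coefficients;*
2. *$\operatorname{pw}(S)\ge c$ for every $S$ similar to $T$.*

Thus the polynomial bound, the power bound and $\beta(T)$ all equal $c$. This is optimal, since the polynomial bound always dominates $\beta(T)$.

**Theorem B.** *For every $c>1$ there is a power-bounded operator $T$ with $\beta(T)=c$ and the following property. If $TY=YS$ for a bounded operator $Y$ with dense range, then $\operatorname{pw}(S)\ge c$. In particular, this holds for every $S$ quasisimilar to $T$.*

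The next theorem answers Peller's question in the negative. Put
$$\alpha(c)=\frac2\pi\arccos\frac1c .$$

**Theorem C.** *There is an explicit sequence of scalar polynomials $p_n$ such that, for every $c>1$,*
$$|||p_n|||_c\asymp n^{\alpha(c)}\qquad(n\to\infty),$$
*with constants depending only on $c$. Hence the norms $|||\cdot|||_c$ are pairwise inequivalent.*

Taking direct sums gives an operator with $\operatorname{pw}(T)\le c$ that satisfies no estimate $\|p(T)\|\le C|||p|||_b$ with $b<c$. So the Kalton–Le Merdy obstruction can be detected by scalar polynomials.

**Theorem D.** *$M_d(\mathbb N)\ne M_{d+1}(\mathbb N)$ for every $d\ge1$.*

Theorems A and B rest on a new construction, given in Section 2. Theorems C and D develop the idea of [KL] that widely separated powers behave like nested projections.

Besides von Neumann's inequality (with matrix coefficients), we use three published results.

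**(F1)** *Strong convergence* [CM]. Let $v_1^{(m)},\dots,v_D^{(m)}$ be independent Haar unitaries of size $m$. Almost surely, the norm of every $*$-polynomial in these matrices converges as $m\to\infty$. The limit is the norm of the same polynomial in $\lambda(g_1),\dots,\lambda(g_D)$, where $\lambda$ is the regular representation of the free group $\mathbb F_D$ on $g_1,\dots,g_D$.

**(F2)** *Arveson's distance formula* [A]. The distance from a square matrix $W$ to the upper triangular matrices is $\max_k\|\Pi_k^\perp W\Pi_k\|$. Here $\Pi_k$ projects onto the first $k$ coordinates.

**(F3)** [KL, Section 2]. For $0<\alpha<1$, the Riesz projection has norm at most $\sec(\pi\alpha/2)$ on $L^2(\mathbb T,|\tan(\theta/2)|^\alpha d\theta)$.

## 2. A network of delay lines

We build a layered network whose edges are finite shifts and whose vertices scatter unitarily. Each edge carries an amplifier of gain $\gamma$. The edge lengths and the scattering matrix are chosen so that passages through two or more amplifiers contribute almost nothing to the polynomial calculus. A Hilbert–Schmidt argument will nevertheless detect the gain in every layer.

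### 2.1. The scattering matrix

The use of random matrices to separate norms from completely bounded norms is familiar from operator space theory; see [HT].

**Lemma 1.** *For all integers $D\ge2$ and $n\ge1$, there are $m$ and a unitary $U=[U_{ki}]\in M_D(M_m)$ such that*
$$\|[X_{ki}\otimes U_{ki}]\|\le 3D^{-1/2}\|X\|\qquad\text{for all }X=[X_{ki}]\in M_D(M_n).$$

*Proof.* We first recall a standard estimate (see [HP]). Let $R_q$ and $R_q'$ project $\ell^2(\mathbb F_D)$ onto the reduced words beginning with $g_q$ and $g_q^{-1}$, respectively. Then
$$\lambda(g_q)=R_q\lambda(g_q)+\lambda(g_q)R_q'.$$
The first terms have mutually orthogonal ranges, and so do the adjoints of the second terms. Hence $\|\sum_qY_q\otimes\lambda(g_q)\|\le2\sqrt D$ for all contractions $Y_1,\dots,Y_D$.

Fix a realization for which (F1) holds. It defines a $*$-homomorphism $C_r^*(\mathbb F_D)\to\prod M_m/\bigoplus M_m$, which is completely contractive. Therefore
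$$\limsup_m\Big\|\sum_qY_q\otimes v_q^{(m)}\Big\|\le2\sqrt D$$
for contractions $Y_q\in M_{Dn}$. These norms are equicontinuous functions on the compact set of such tuples. So for some $m$ the unitaries $v_q=v_q^{(m)}$ satisfy $\|\sum_q Y_q\otimes v_q\|\le3\sqrt D$ for all such tuples at once.

Put $\omega=e^{2\pi\sqrt{-1}/D}$ and $U_{ki}=D^{-1}\sum_q\omega^{q(k-i)}v_q$. Then $U$ is a Fourier conjugate of $\operatorname{diag}(v_q)$, so it is unitary. With $\Omega=\operatorname{diag}(\omega^k)\otimes I_n$, we have
$$[X_{ki}\otimes U_{ki}]=\frac1D\sum_q\Omega^qX\Omega^{-q}\otimes v_q,$$
and the estimate follows. ∎

### 2.2. The graph and its lengths

Fix integers $d,D\ge2$ and $\nu_0\ge0$. Put $Q=2D+2$ and $[D]=\{1,\dots,D\}$.

List the nonempty words of length at most $d$ over $[D]$ in dictionary order, each word preceding its extensions. Number them consecutively from $\nu_0$, and let $\nu(w)$ be the number of $w$. The words beginning with $w$ occupy an interval of numbers $[\nu(w),\nu^+(w)]$. Put $N=Q^{1+\max\nu}$.

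The *vertices of level $j$*, for $0\le j\le d$, are the pairs in $[D]^j\times[D]^{d-j}$. The *edges of layer $j$*, for $1\le j\le d$, are
$$e:(\sigma,wi)\longrightarrow(\sigma k,w),\qquad \sigma\in[D]^{j-1},\ w\in[D]^{d-j},\ i,k\in[D].$$
Write $i(e)=i$ and $k(e)=k$, and call $wi$ the *label* of $e$. Each layer has $D^{d+1}$ edges. The $D$ edges entering a vertex are indexed by $i(e)$, and the $D$ edges leaving it by $k(e)$.

For the edge above, define
$$a(e)=2kQ^{\nu(wi)},\qquad \ell(e)=(2k+1)Q^{\nu(wi)},$$
and the integer intervals
$$I^+(e)=\big[\,2kQ^{\nu(wi)},\,(2k+2)Q^{\nu(wi)}\big),\qquad I^-(e)=\big[\,Q^{\nu(wi)},\,Q^{\nu^+(wi)+1}\big).$$
Both intervals lie in $[Q^{\nu_0},N)$, and $I^+(e)\subset[Q^{\nu(wi)},Q^{\nu(wi)+1})$. The definitions give the following.

**Disjointness.** The intervals $I^-(e)$ of the edges entering a given vertex are pairwise disjoint. So are the intervals $I^+(e)$ of the edges leaving a given vertex, and so are the intervals $I^+(e)$ of all edges in layer 1.

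Along a directed path each label is a proper prefix of the previous one, so the label numbers strictly decrease. Since $\ell(e)\le(Q-1)Q^{\nu(wi)}$,
$$\text{a path whose label numbers are all less than } s \text{ has } \textstyle\sum\ell(e)<Q^s. \tag{1}$$

### 2.3. The operator

Replace each edge $e$ by *sites* $(e,t)$, $0\le t<\ell(e)$. Let $H$ be the orthogonal sum of one copy of $\mathbb C^m$ for each site. Write $[e,t;\xi]$ for the vector $\xi$ placed at $(e,t)$.

Given a unitary $U\in M_D(M_m)$, define
$$V[e,t;\xi]=[e,t+1;\xi]\qquad(t<\ell(e)-1),$$
$$V[e,\ell(e)-1;\xi]=\sum_f\,[f,0;U_{k(f)i(e)}\xi].$$
The sum runs over the edges $f$ leaving the endpoint of $e$, and is empty in layer $d$. We call these transitions between sites *steps*.

Let $Z_j$ be the sum of the last sites in layer $j$, and $Z_j'$ the sum of the first sites. All these spaces have dimension $mD^{d+1}$. For $j<d$, $V$ maps $Z_j$ unitarily onto $Z'_{j+1}$. Thus $V$ is a nilpotent partial isometry.

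A site $(e,t)$ in layer $j$ has *grade* $j-1$ if $t<a(e)$, and grade $j$ otherwise. Let $P_j$ be the projection onto grade $j$, and define $P_{<j}$ and $P_{>j}$ accordingly.

Write $V=A+B$, where $B$ consists of the steps $(e,a(e)-1)\to(e,a(e))$. Then $A$ preserves the grade and $B$ raises it by one. Our operator is
$$T_\gamma=A+\gamma B,\qquad\gamma\ge1.$$

**Timing.** Let $e$ be an edge of layer $j$ with label $wi$.

* If a site of grade at least $j$ is reached from the first site of $e$ in $s$ steps, then $s\in I^+(e)$. Indeed $s\ge a(e)$, and by (1) the subsequent edges have total length less than $Q^{\nu(wi)}$.
* If the last site of $e$ is reached in $t$ steps from a site of grade less than $j$, then $t\in I^-(e)$. Indeed $t\ge\ell(e)-a(e)=Q^{\nu(wi)}$. All labels on the path begin with $wi$, so (1) gives $t<Q^{\nu^+(wi)+1}$.

### 2.4. The upper estimate

Note that $N$ does not depend on $m$ or $U$. We may therefore choose $U$ after $N$.

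**Proposition 2.** *Put $\eta=3D^{-1/2}$. The estimate*
$$\|p(T_\gamma)\|\le(\gamma+2d\eta\gamma^d)\,\|p\|_\infty$$
*holds in each of the following cases:*

*(a) $U$ is given by Lemma 1 with $n=rN$, and $p$ has coefficients in $M_r$;*

*(b) $m=1$, $U$ is the $D\times D$ unitary Fourier matrix, and $p$ is a power of $z$.*

*Proof.* Assume $\|p\|_\infty=1$. In case (a), $p(V)=\sum\hat p(n)\otimes V^n$ acts on $\mathbb C^r\otimes H$, and we suppress identity factors. We first show that
$$\|P_{>j}\,p(V)\,P_{<j}\|\le\eta\qquad(1\le j\le d-1). \tag{2}$$

Take $x\in\operatorname{ran}P_{<j}$ and $y\in\operatorname{ran}P_{>j}$, and put
$$x_t=P_{Z_j}V^tx,\qquad y_s=P_{Z'_{j+1}}V^{*s}y .$$
If $\Pi$ projects onto layers $1,\dots,j$, then for every $h$,
$$\|\Pi Vh\|^2=\|\Pi h\|^2-\|P_{Z_j}h\|^2,\qquad \|\Pi^\perp V^*h\|^2=\|\Pi^\perp h\|^2-\|P_{Z'_{j+1}}h\|^2 .$$
Telescoping gives $\sum_t\|x_t\|^2\le\|x\|^2$ and $\sum_s\|y_s\|^2\le\|y\|^2$.

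Every sequence of steps from the support of $x$ to that of $y$ passes from $Z_j$ to $Z'_{j+1}$ exactly once. Hence
$$\langle p(V)x,y\rangle=\sum_{s,t\ge0}\langle\hat p(s+t+1)Vx_t,y_s\rangle. \tag{3}$$
By Timing, the component of $x_t$ on an edge $e$ vanishes unless $t\in I^-(e)$. Likewise, the component of $y_s$ on $f$ vanishes unless $s\in I^+(f)$.

The sum (3) splits over the vertices $v$ of level $j$. Fix $v$, with incoming edges $e_i$ and outgoing edges $f_k$. Let $x^v$ collect the components of all the $x_t$ on the $e_i$, and let $y^v$ collect those of all the $y_s$ on the $f_k$.

The Hankel matrix $\Gamma=[\hat p(s+t+1)]_{0\le s,t<N}$ is a corner of multiplication by $p$ on $L^2$, so $\|\Gamma\|\le1$. Put
$$X_{ki}=1_{I^+(f_k)}\,\Gamma\,1_{I^-(e_i)} .$$
The contribution of $v$ to (3) is $\langle[X_{ki}\otimes U_{ki}]x^v,y^v\rangle$.

By Disjointness, $X=[X_{ki}]$ is a submatrix of $\Gamma$, up to permutations and added zero rows and columns. In particular $\|X\|\le1$. In case (a), Lemma 1 gives $\|[X_{ki}\otimes U_{ki}]\|\le\eta$. In case (b), the matrix $[X_{ki}\otimes U_{ki}]$ has at most one nonzero entry in each row and column, of modulus $D^{-1/2}$, so the same bound holds. Thus
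$$|\langle p(V)x,y\rangle|\le\eta\sum_v\|x^v\|\,\|y^v\|\le\eta\|x\|\,\|y\|,$$
which proves (2).

Now put $C_s=\sum_iP_{i+s}\,p(V)P_i$. By the grading,
$$p(A+\zeta B)=\sum_{s=0}^d\zeta^sC_s\qquad(\zeta\in\mathbb C).$$
For $s\ge2$, (2) gives $\|C_s\|=\max_i\|P_{i+s}\,p(V)P_i\|\le\eta$.

The unitary $\sum_j(-1)^jP_j$ conjugates $A-B$ to $V$, so $A+B$ and $A-B$ are both contractions. Von Neumann's inequality therefore gives $\|C_0\pm C_1\|\le1+d\eta$. Since
$$C_0+\gamma C_1=\tfrac{\gamma+1}2(C_0+C_1)-\tfrac{\gamma-1}2(C_0-C_1),$$
we obtain $\|p(T_\gamma)\|\le\gamma(1+d\eta)+d\eta\gamma^d$. ∎

### 2.5. The lower estimate

For every edge $e$ in layers $2,\dots,d$, the operator $T=T_\gamma$ satisfies
$$(T^*)^{\ell(e)}[e,\ell(e)-1;\xi]=\gamma\,V^*[e,0;\xi]. \tag{4}$$

**Lemma 3.** *Let $T$ act on a Hilbert space containing $Z_1,\dots,Z_d$, and suppose that it satisfies (4). If $TY=YS$ with $Y$ bounded and $M=\operatorname{pw}(S)<\infty$, then*
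$$\|Y^*|_{Z_1}\|_{HS}\le(M/\gamma)^{d-1}\,\|Y\|\sqrt{\dim Z_1}.$$

*Proof.* Since $Y^*T^{*n}=S^{*n}Y^*$, we have
$$\|Y^*T^{*n}h\|\le M\|Y^*h\|\qquad\text{for all } h \text{ and } n. \tag{5}$$
Let $e$ run over layer $j\ge2$, and let $\xi$ run over an orthonormal basis of $\mathbb C^m$. The vectors $[e,\ell(e)-1;\xi]$ form an orthonormal basis of $Z_j$. The vectors $V^*[e,0;\xi]$ form an orthonormal basis of $Z_{j-1}$.

Apply (5) to each vector of the first basis, with its own exponent $n=\ell(e)$, and sum the squares. By (4),
$$\gamma\|Y^*|_{Z_{j-1}}\|_{HS}\le M\|Y^*|_{Z_j}\|_{HS}.$$
Iterate, and use $\dim Z_d=\dim Z_1$. ∎

## 3. Proofs of Theorems A and B

For $d\ge2$ choose $\gamma_d\in(1,c)$ with $\gamma_d\to c$. Then choose $D=D_d$ so large that
$$\gamma_d+6dD_d^{-1/2}\gamma_d^d\le c.$$

**Proof of Theorem A.** Let $T^{(d)}$ be the operator $T_{\gamma_d}$ built with these parameters, with $\nu_0=0$ and with $U$ as in Proposition 2(a). Then $T=\bigoplus_dT^{(d)}$ satisfies assertion 1.

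Suppose that $TY=YS$ with $Y$ invertible and $M=\operatorname{pw}(S)$. Lemma 3, applied to the $d$-th summand, gives
$$\|Y^{-1}\|^{-1}\le(M/\gamma_d)^{d-1}\|Y\|.$$
If $M<c$, the right side tends to $0$ as $d\to\infty$. Hence $M\ge c$. ∎

**Proof of Theorem B.** Now build the networks as in Proposition 2(b). Choose their parameters $\nu_0$ successively so that the ranges $[Q^{\nu_0},N)$ for different $d$ are disjoint. The direct sum $T_\circ$ of the operators $T_{\gamma_d}$ satisfies $\operatorname{pw}(T_\circ)\le c$.

Write $[e,t]$ for the unit vector at a site. Let $\mathcal E$ be the set of all first-layer edges of all the networks, and put $\gamma(e)=\gamma_d$ for $e$ in the $d$-th network. The intervals $I^+(e)$, $e\in\mathcal E$, are pairwise disjoint. Let $K$ be the closed span of all sites of positive grade. It is invariant under $T_\circ$.

We feed all the networks from a single shift, in the spirit of Foguel's lacunary coupling [F]. Let $(u_t)_{t\ge0}$ be the standard basis of $\ell^2$. Define $T$ on $\ell^2\oplus K$ by $T|_K=T_\circ|_K$ and
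$$Tu_t=u_{t+1}+\sum_{e\in\mathcal E:\ a(e)=t+1}\gamma(e)\,[e,a(e)].$$
The sum has at most one term, and $T$ is bounded. Iteration gives
$$T^nu_t=u_{t+n}+\sum_{e\in\mathcal E:\ a(e)>t}P_KT_\circ^n[e,t].$$

By Timing, the term indexed by $e$ vanishes unless $t+n\in I^+(e)$. Put $J_nu_t=[e,t]$ if some $e\in\mathcal E$ satisfies $t<a(e)$ and $t+n\in I^+(e)$. Such an $e$ is unique. Otherwise put $J_nu_t=0$.

Then $J_n$ is a partial isometry, and the off-diagonal corner of $T^n$ is $P_KT_\circ^nJ_n$. This corner has norm at most $c$, as do the diagonal blocks. Conjugating by $I\oplus\delta I$ multiplies the corner by $\delta$. Hence $T$ is power bounded and $\beta(T)\le c$.

Suppose that $TY=YS$ with $M=\operatorname{pw}(S)<c$. The adjoints $T^*$ and $T_\circ^*$ agree on all sites of $K$ except the sites $[e,a(e)]$ with $e\in\mathcal E$. So (4) holds for $T$ in each network. For $e\in\mathcal E$ we have instead
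$$(T^*)^{\ell(e)-1}[e,\ell(e)-1]=\gamma(e)\,u_0 .$$
By (5), $\gamma_d\|Y^*u_0\|\le M\|Y^*z\|$ for every standard basis vector $z$ of the space $Z_1$ of the $d$-th network. Lemma 3 now gives
$$\|Y^*u_0\|\le(M/\gamma_d)^d\|Y\|\longrightarrow0 .$$
Thus $Y^*u_0=0$, and $Y$ does not have dense range. In particular $\beta(T)=c$. ∎

## 4. Proof of Theorem C

### 4.1. An estimate for bases

Power-type estimates for bases of Hilbert space go back to McCarthy and Schwartz [MS]. We need the exact exponent. The proof is a matrix version of the Helson–Szegő argument in [KL, Section 2].

**Lemma 4.** *Let $x_1,\dots,x_n$ be linearly independent vectors in a Hilbert space. Suppose that $\|\sum_{j>k}a_jx_j\|\le c\|\sum_ja_jx_j\|$ for all $k$ and all scalars $a_j$. Then*
$$\Big\|\sum_jx_j\Big\|^2\le30\,c^2\,n^{\alpha(c)}\sum_j\|x_j\|^2 .$$

*Proof.* Let $G$ be the Gram matrix of the normalized vectors. It suffices to show $\|G\|\le30c^2n^{\alpha(c)}$.

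Write $c=\sec\phi$ with $0\le\phi<\pi/2$, and put $s=\sin\phi$. The range and kernel of a projection of norm at most $\sec\phi$ make an angle at least $\phi$. Thus
$$|\langle Ga,b\rangle|\le s\,\langle Ga,a\rangle^{1/2}\langle Gb,b\rangle^{1/2}\qquad(a\in\operatorname{ran}\Pi_k,\ b\in\operatorname{ran}\Pi_k^\perp).$$

Take Cholesky factorizations $G=F^*F=EE^*$ with $E$ and $F$ upper triangular, and put $W=E^{-1}GF^{-1}$. The matrix $F^{-1}$ preserves $\operatorname{ran}\Pi_k$, and $(E^*)^{-1}$ preserves $\operatorname{ran}\Pi_k^\perp$. Hence $\|\Pi_k^\perp W\Pi_k\|\le s$ for all $k$.

By (F2) there is an upper triangular $W'$ with $\|W-W'\|\le s$. The upper triangular matrix $K=EW'F$ then satisfies
$$|\langle(G-K)a,a\rangle|=|\langle(W-W')Fa,E^*a\rangle|\le s\langle Ga,a\rangle .$$
Consequently $\operatorname{Re}K\ge(1-s)G$ and $|K_{jj}|\le2$. Moreover, the numerical range of $K$ lies in $\{z\ne0:|\arg z|\le\phi\}$.

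Let $L=\log K$ be the principal logarithm, which is upper triangular. For $|\theta|<\pi/2-\phi$, the matrix $e^{i\theta}K$ has positive definite real part. The functions $\pi/2\pm i\log z$ map the right half-plane into itself. Von Neumann's inequality, transported by Cayley transforms, therefore gives $\|\theta I+\operatorname{Im}L\|\le\pi/2$. It follows that $\|\operatorname{Im}L\|\le\phi$.

By triangularity,
$$(\operatorname{Re}L)_{jk}=i\operatorname{sgn}(k-j)\,(\operatorname{Im}L)_{jk}\qquad(j\ne k).$$
With $\theta_q=(2q-1)\pi/n$, finite Fourier inversion gives (compare [Ma])
$$i\operatorname{sgn}t=\frac1n\sum_{q=1}^n\cot(\theta_q/2)\,e^{it\theta_q}\qquad(|t|<n).$$
So the off-diagonal part of $\operatorname{Re}L$ is a linear combination of unitary conjugates of $\operatorname{Im}L$. The moduli of the coefficients have sum at most
$$\frac4\pi\sum_{q\le n/2}\frac1{2q-1}\le\frac2\pi\log n+\frac4\pi .$$

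The diagonal entries of $\operatorname{Re}L$ are at most $\log2$. Therefore $\operatorname{Re}L\le(\log2+2+\alpha(c)\log n)I$, and
$$\|K\|=\|e^L\|\le2e^2n^{\alpha(c)}.$$
Since $(1-s)^{-1}\le2c^2$ and $4e^2<30$, the lemma follows. ∎

### 4.2. The polynomials and the upper bound

For $n\ge2$ define
$$N_k=n^{2k},\qquad f_k(z)=\frac1{N_k}\sum_{t=0}^{N_k-1}z^t,\qquad \Delta_j=f_{3j}-f_{3j+1},\qquad p_n=\sum_{j=1}^n\Delta_j .$$
Let $\|\cdot\|_1$ denote the sum of the moduli of the coefficients. We have $\|z^tf_l-f_l\|_1\le2t/N_l$, so $\|f_kf_l-f_l\|_1\le n^{-2}$ for $k<l$. Hence
$$\|f_{3k+2}\Delta_j-1_{\{j>k\}}\Delta_j\|_1\le2n^{-2}. \tag{6}$$

Write $\alpha=\alpha(c)$. The constants below depend only on $c$. Let $T$ act on $H$ with $\operatorname{pw}(T)\le c$, and let $h_1,\dots,h_n$ lie in the unit ball of $H$. Put
$$x_j=\Delta_j(T)h_j\oplus n^{-1/2}e_j\in H\oplus\mathbb C^n .$$
The operator $f_{3k+2}(T)\oplus\Pi_k^\perp$ has norm at most $c$. By (6), it maps $x=\sum a_jx_j$ to $\sum_{j>k}a_jx_j$, up to an error of norm at most
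$$2cn^{-2}\sum|a_j|\le2cn^{-1}\|x\|.$$
So Lemma 4 applies with the constant $c(1+2/n)$. Since $\alpha(c(1+2/n))=\alpha+O(1/n)$, we obtain
$$\Big\|\sum_j\Delta_j(T)h_j\Big\|^2\le Cn^\alpha\Big(1+\sum_j\|\Delta_j(T)h_j\|^2\Big). \tag{7}$$

Take $\sum\|h_j\|^2\le1$ in (7) and use $\|\Delta_j(T)\|\le2c$. This shows that the row operator $[\Delta_1(T),\dots,\Delta_n(T)]$ has squared norm at most $C'n^\alpha$. The same holds for $T^*$. The $\Delta_j$ have real coefficients, so taking adjoints gives
$$\sum_j\|\Delta_j(T)h\|^2\le C'n^\alpha\|h\|^2 .$$
Now apply (7) with every $h_j$ equal to the same unit vector. We get $\|p_n(T)\|\le C''n^\alpha$.

### 4.3. The lower bound

We use a monotone multiplier as in [KL]. Testing it on alternating signs, with a weight that has both a zero and a pole, follows [STW].

Let $E$ be the span of the functions $e^{ij\theta}$, $0\le j<2n$, in $L^2(w)$, where $w=|\tan(\theta/2)|^\alpha$. By (F3), the coordinate projections $Q_k$ onto the frequencies $j\ge k$ have norm at most $c$.

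Let $m_0<\dots<m_{2n-1}$ be the integers $3,4,6,7,\dots,3n,3n+1$. Put $\lambda_j=1-n^{-2m_j-1}$, and define $T$ on $E$ by $Te^{ij\theta}=\lambda_je^{ij\theta}$. Then
$$T^t=\lambda_0^tI+\sum_{k=1}^{2n-1}(\lambda_k^t-\lambda_{k-1}^t)Q_k,$$
so $\operatorname{pw}(T)\le c$.

For $0<\lambda<1$ we have
$$0\le1-f_k(\lambda)\le N_k(1-\lambda),\qquad 0\le f_k(\lambda)\le\frac1{N_k(1-\lambda)}.$$
Summing two geometric series gives $\sum_k|f_k(\lambda_j)-1_{\{k\le m_j\}}|\le3/n$. Therefore
$$\Big|p_n(\lambda_j)-\frac{1+(-1)^j}2\Big|\le\frac3n .$$
Each rank-one coordinate projection has norm at most $2c$. Hence
$$\|p_n(T)-\tfrac12(I+J)\|\le12c,\qquad\text{where }(Jg)(\theta)=g(\theta+\pi).$$

Take $g=\sum_{j=0}^{2n-1}e^{ij\theta}$. The bound $|g|\le\min(2n,\pi/|\theta|)$ on $[-\pi,\pi]$ gives $\|g\|^2\le Cn^{1-\alpha}$. On the arc $|\theta-\pi|\le1/(2n)$ we have $|Jg|\ge n$ and $w\ge n^\alpha$, so $\|Jg\|^2\ge C^{-1}n^{1+\alpha}$.

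Thus $\|J\|\ge C^{-1}n^\alpha$, and $|||p_n|||_c\gtrsim n^\alpha$ for large $n$. Since $\alpha(c)$ is strictly increasing in $c$, Theorem C follows. ∎

## 5. Proof of Theorem D

For a set $\Omega$ and a function $F:\Omega^d\to\mathbb C$, consider factorizations
$$F(t_1,\dots,t_d)=\xi_1(t_1)\cdots\xi_d(t_d),\qquad \xi_i(t)\in B(H_i,H_{i-1}),$$
through Hilbert spaces with $H_0=H_d=\mathbb C$. The Haagerup norm $\|F\|_h$ is the infimum of $\prod_i\sup_t\|\xi_i(t)\|$ over all such factorizations.

Following [P2], $M_d(\mathbb N)$ is the Banach space of functions $\varphi$ on $\mathbb N=\{0,1,\dots\}$ for which
$$\|\varphi\|_{M_d}=\|\varphi(t_1+\dots+t_d)\|_h<\infty.$$
The inclusion $M_{d+1}\subset M_d$ is contractive.

We first solve the analogous problem with the maximum in place of the sum. Let $\Omega=\{0,\dots,2n-1\}$, let $\psi$ be the indicator of the odd integers, and put
$$\Psi_d(k_1,\dots,k_d)=\psi(\max_ik_i).$$

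**Lemma 5.** *For each fixed $d\ge1$, $\|\Psi_d\|_h\asymp(\log n)^{d-1}$ as $n\to\infty$.*

*Proof.* The case $d=1$ is trivial, so let $d\ge2$.

*Upper bound.* Splitting according to the first index at which the maximum occurs gives
$$\Psi_d(k)=\sum_{j=1}^d\psi(k_j)\prod_{i<j}1_{\{k_i<k_j\}}\prod_{i>j}1_{\{k_i\le k_j\}} .$$
On $\Omega^2$, each of $1_{\{k<l\}}$ and $1_{\{k\le l\}}$ is an integral of the functions $e^{il\theta}e^{-ik\theta}$ against a Dirichlet kernel of $L^1$ norm $O(\log n)$.

So $\Psi_d$ is an integral of products of one-variable functions bounded by 1, against a measure of total variation $O((\log n)^{d-1})$. Each such product has Haagerup norm at most 1.

*Lower bound.* Let $F$ be a function of $d$ variables on a finite set, and let $A_1,\dots,A_{d-1}$ be matrices indexed by that set. Put
$$B(j_1,j_d)=\sum_{j_2,\dots,j_{d-1}}F(j_1,\dots,j_d)\prod_{i=1}^{d-1}A_i(j_i,j_{i+1}).$$
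A factorization of $F$ gives $B=\Xi_1(A_1\otimes I)\Xi_2\cdots(A_{d-1}\otimes I)\Xi_d$, where $\Xi_i=\bigoplus_j\xi_i(j)$. Hence
$$\|B\|\le\|F\|_h\prod_i\|A_i\|. \tag{8}$$

Let $L=\lfloor n^{1/(d-1)}\rfloor$. For $0\le j_i<L^{d-1}$, put
$$F(j_1,\dots,j_d)=\Psi_d(2j_1+1,2j_2,\dots,2j_d)=1_{\{j_2,\dots,j_d\le j_1\}} .$$
Then $\|F\|_h\le\|\Psi_d\|_h$.

Let $\mathsf H$ be the $L\times L$ matrix with entries $1/(u-v)$ off the diagonal and $0$ on it. Hilbert's inequality gives $\|\mathsf H\|\le\pi$. Testing on the constant vector shows that its lower triangular part $\mathsf H_+$ has norm at least $\log L-1$.

Write the indices in base $L$, and let $A_i$ act as $\mathsf H$ on the $i$-th digit, counting from the least significant. If $\prod_iA_i(j_i,j_{i+1})\ne0$, then $j_{i+1}$ differs from $j_1$ exactly in digits $1,\dots,i$. So $j_{i+1}\le j_1$ if and only if the $i$-th digit was decreased. Therefore $B=\mathsf H_+^{\otimes(d-1)}$, and for large $n$ (8) gives
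$$\|\Psi_d\|_h\ge\Big(\frac{\log L-1}{\pi}\Big)^{d-1}.\qquad∎$$

**Proof of Theorem D.** Fix $n$ and an integer $R\ge2$. Put $\lambda_k=\exp(-R^{-2k-1})$ for $0\le k<2n-1$, and $\lambda_{2n-1}=1$. For $t\in\mathbb N$, let $\mu_t$ be the probability measure on $\Omega$ with distribution function $k\mapsto\lambda_k^t$. Define
$$\varphi_{n,R}(t)=\int\psi\,d\mu_t .$$

The maximum of independent variables with laws $\mu_{t_1},\dots,\mu_{t_d}$ has law $\mu_{t_1+\dots+t_d}$. Hence
$$\varphi_{n,R}(t_1+\dots+t_d)=\int\Psi_d\;d\mu_{t_1}\cdots d\mu_{t_d}. \tag{9}$$
Averaging each factor in a factorization of $\Psi_d$ gives $\|\varphi_{n,R}\|_{M_d}\le\|\Psi_d\|_h$.

On the other hand, $\mu_{R^{2k}}\to\delta_k$ as $R\to\infty$, for each $k\in\Omega$. So the restriction of (9) to the points $t_i=R^{2k_i}$ converges to $\Psi_d$ in the finite-dimensional space of functions on $\Omega^d$. It follows that
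$$\lim_{R\to\infty}\|\varphi_{n,R}\|_{M_d}=\|\Psi_d\|_h\qquad\text{for every }d .$$

By Lemma 5, the ratio $\|\varphi\|_{M_{d+1}}/\|\varphi\|_{M_d}$ is therefore unbounded on $M_{d+1}(\mathbb N)$. By the open mapping theorem, the inclusion $M_{d+1}(\mathbb N)\subset M_d(\mathbb N)$ is strict. ∎
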